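\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[ruled,vlined,noline,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\Box$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\vd}{\boldsymbol{d}}
\newcommand{\vg}{\boldsymbol{g}}
\newcommand{\vh}{\boldsymbol{h}}
\newcommand{\vp}{\boldsymbol{p}}
\newcommand{\vs}{\boldsymbol{s}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vw}{\boldsymbol{w}}
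\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\mI}{\boldsymbol{I}}
\newcommand{\mP}{\boldsymbol{P}}

\title{Comparisons match function values in convex optimization:\\
an accelerated direct search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A comparison oracle only reveals which of two points has the lower objective
value. With function values, a convex function of $n$ variables can be minimized
using a number of queries of order $n$ times the optimal number of gradient
evaluations. Whether comparisons suffice for the same bound was open. The best
known methods cover smooth functions and lose logarithmic factors, both in
estimating gradient directions and in line searches.

We show that comparisons suffice. Our method is a randomized direct search with
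momentum, which polls along Gaussian directions stretched by a rank-one term and
uses no line search. If the gradient is $L$-Lipschitz and a minimizer lies within
distance $R$, it reaches expected accuracy $\epsilon$ with
$\calO(n\sqrt{LR^2/\epsilon})$ comparisons, using as few as three per iteration.
If the trace of the Hessian is at most $T$, the bound becomes
$\calO(\sqrt{nTR^2/\epsilon})$. For a $\nu$-H\"older gradient, including the
nonsmooth case $\nu=0$, we obtain
$\calO(n(LR^{1+\nu}/\epsilon)^{2/(1+3\nu)})$. The method needs none of $L$, $T$,
$\nu$ and $\epsilon$. Adapting the radius by a success rule gives
$\calO(n\sqrt{\kappa}\log(1/\epsilon))$ comparisons on strongly convex functions
with condition number $\kappa$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider the problem
\begin{equation}
\label{eq:pb}
  \min_{\vx\in\R^n} f(\vx),
\end{equation}
where $f:\R^n\to\R$ is convex and is accessed through \emph{comparisons}: given
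$\vx$ and $\vx'$, we learn whether $f(\vx)>f(\vx')$. This model describes
optimization from preferences~\cite{JNR,SKM}, as well as direct-search methods
that accept any improving point. An algorithm of this kind behaves identically
on all increasing transformations of $f$, so it cannot observe the size of a
gradient or of a decrease.

The natural benchmark is the cost of solving~\eqref{eq:pb} with function values.
Suppose that $\nabla f$ is $L$-Lipschitz and that a minimizer lies within
distance $R$ of the starting point, and let $A=LR^2/\epsilon$. Then
$\calO(n\sqrt{A})$ values suffice to reach accuracy $\epsilon$~\cite{NS,Wu},
which is $n$ times the optimal number of gradients. For a $\nu$-H\"older
gradient, the optimal number of gradients in high dimension is of order
$(LR^{1+\nu}/\epsilon)^{2/(1+3\nu)}$~\cite{NN,Nes15}. In the nonsmooth case
$\nu=0$, the best bound with function values in high dimension is again $n$
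times that number~\cite{DJWW}.

Comparison-based methods have lagged behind this benchmark. Random line searches
and sign-based methods have a cost of order $nA$, up to logarithms and to the
definition of $R$~\cite{SMG,BGR,SKM,ZL}. Stich et al.~\cite{SMG} proposed an
accelerated variant without a proof. Lobanov et al.~\cite{LGK} gave an
accelerated coordinate method with line searches for strongly convex functions.
Very recently, Richt\'arik and Mahran~\cite{RM} obtained the bound
\begin{equation}
\label{eq:rm}
  \calO\left(\sqrt{A}\,\left[n\log(2nA)+\log^2(2A)\right]\right)
\end{equation}
for a deterministic method that is given $L$ and $R$. A similar bound, with a
cubic logarithmic term, is reported in~\cite{TPKO}. To our knowledge,
\eqref{eq:rm} is the best known bound, and no accelerated bound is known for
$\nu<1$. It was thus open whether comparisons can match function values up to a
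constant factor.

We answer this question positively, on the whole H\"older scale and for strongly
convex functions. Our polling step resembles that of Roberts and Royer~\cite{RR},
who studied nonconvex direct search with polling directions $\mP_k^\T\vd$. In
their framework, the matrix $\mP_k$ and the directions $\vd$ are chosen
separately, the norms need not be bounded, and progress is governed by
$\mP_k\nabla f$. We build the momentum into $\mP_k$. The
signs of a few comparisons then estimate $\nabla f/\|\mP_k\nabla f\|$, and this
normalization makes acceleration possible without any line search.

Several other ingredients are known. We use the three sequences of accelerated
methods in their linear coupling form~\cite{AO}, with a monotone
safeguard~\cite{BT}. Estimating a direction from Gaussian signs is
standard~\cite{PV,SKM}, as is the fact that a convex function is nearly affine
around a randomly perturbed point~\cite{LSV}. Normalized gradients are known to
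adapt to H\"older smoothness without acceleration~\cite{Ora}, and bounds
involving the trace of the Hessian are known with function values~\cite{YYFL}.
The choice of $\mP_k$, the multiplicative potential used to analyze it, and the
resulting bounds appear to be new.

Section~\ref{sec:back} states our assumptions and explains where the logarithms
in~\eqref{eq:rm} come from. Section~\ref{sec:ads} presents the method, proves the
complexity bounds and compares them with earlier ones.

\paragraph{Notation}
Vectors and matrices are written in bold, $\|\cdot\|$ is the Euclidean norm, and
$\calB(\vx,\rho)$ is the closed ball of center $\vx$ and radius $\rho$. We write
$a_+=\max\{a,0\}$ and $f^*=\min f$. The letter $C$ and the notation
$\calO(\cdot)$ stand for absolute constants.

\section{Comparison-based framework and complexity results}
\label{sec:back}

\subsection{Direct search based on random directions}

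An iteration of the method in~\cite{RR} draws a matrix $\mP_k$ and a few vectors
$\vd$, then tests the points $\vx_k+\alpha_k\mP_k^\T\vd$. The step size is
increased after a success and decreased otherwise. The tested points lie in a
low-dimensional affine subspace, so a single iteration learns little about the
gradient, but a partial alignment with it is enough for the analysis. We keep
this principle, and work under the following assumption.

\begin{assumption}
\label{as:holder}
The function $f$ is convex and has a minimizer $\vx^*$. There exist $L>0$ and
$\nu\in[0,1]$ such that $\|\vg-\vg'\|\le L\|\vx-\vx'\|^\nu$ whenever
$\vg\in\partial f(\vx)$ and $\vg'\in\partial f(\vx')$, with $0^0=1$.
\end{assumption}

The case $\nu=0$ contains all Lipschitz convex functions that have a minimizer.
Assumption~\ref{as:holder} gives $f(\vx)-f^*\le L\|\vx-\vx^*\|^{1+\nu}$. At a
point $\vy$ where $f$ is differentiable, it also gives
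\begin{equation}
\label{eq:rem}
  0\le D(\vy,\vh):=f(\vy+\vh)-f(\vy)-\nabla f(\vy)^\T\vh\le L\|\vh\|^{1+\nu}.
\end{equation}
Some of our results use a finer measure of curvature.

\begin{assumption}
\label{as:trace}
The function $f$ is convex, twice continuously differentiable and has a minimizer
$\vx^*$. Moreover, $\operatorname{tr}\nabla^2f(\vx)\le T$ for all $\vx$.
\end{assumption}

Assumption~\ref{as:trace} implies Assumption~\ref{as:holder} with $\nu=1$ and
$L=T$. If the gradient is $L$-Lipschitz, one can always take $T=nL$, and $T$ may
be as small as $L$.

\subsection{Acceleration based on comparisons}

An accelerated method maintains an iterate $\vx$ and an auxiliary point $\vv$.
It computes a gradient $\vg$ at an intermediate point $\vy$, and moves $\vv$
along $-\vg$. This move can take $\vv$ away from $\vx^*$ when
$\vg^\T(\vv-\vy)<0$. In the classical analysis, the loss is exactly compensated
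by the decrease from $f(\vx)$ to $f(\vy)$.

Comparisons only give access to the direction of $\vg$. Dividing by $\|\vg\|$
breaks the compensation, because a small gradient now causes a large loss. The
known remedy is to choose $\vy$ by minimizing $f$ over a line or a plane, so that
the offending term disappears~\cite{NGGD,RM}. These searches, together with an
accurate computation of $\vg/\|\vg\|$, account for the logarithms
in~\eqref{eq:rm}. We avoid both.

\section{Accelerated direct search in reduced spaces}
\label{sec:ads}

\subsection{Algorithm and suitable properties}

Algorithm~\ref{algo:ads} polls along $r$ random directions, and performs $r+2$
comparisons per iteration. Its matrix $\mP_k$ satisfies
\[
  \|\mP_k\vg\|^2=\|\vg\|^2+\frac{\left(\vg^\T(\vv_k-\bar\vy_k)\right)^2}{\ell_k^2}.
\]
After division by $\|\mP_k\vg\|$, the term discussed above is thus at most
$\ell_k$ in absolute value, however small the gradient is.

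\begin{algorithm}[ht]
\DontPrintSemicolon
\textbf{Inputs}: $\vx_0\in\R^n$, $R>0$, $r\in\{1,\dots,n\}$, a sequence
$\tau_k\in(0,1]$.\;
Set $q=3n/r$ and $\vv_0=\vx_0$.\;
\For{$k=0,1,\dots$}{
Set $\ell_k=\frac43R\sqrt{q\tau_k}$, $\ \eta_k=\frac12R\sqrt{\tau_k/q}$,
$\ \alpha_k=3\tau_k\ell_k$, $\ \delta_k=\frac18R\tau_k^{3/2}$.\;
Set $\bar\vy_k=\frac{\vx_k+\tau_k\vv_k}{1+\tau_k}$,
$\ \vp_k=\frac{\vv_k-\bar\vy_k}{\ell_k}$,
$\ \mP_k^\T=[\,\mI_n\ \ \vp_k\,]\in\R^{n\times(n+1)}$, and
$t_k=\frac{\delta_k\tau_k^4}{700n^3(\sqrt n+\|\vp_k\|)}$.\;
Draw $\vxi_k$ uniformly in $\calB(\boldsymbol 0,\delta_k)$ and set
$\vy_k=\bar\vy_k+\vxi_k$.\;
Draw independent standard Gaussian vectors $\vd_1,\dots,\vd_r\in\R^{n+1}$. Let
$\vu_i$ consist of the first $n$ entries of $\vd_i$, and let
$\vs_i=\mP_k^\T\vd_i$.\;
Set $\sigma_i=1$ if $f(\vy_k+t_k\vs_i/\|\vs_i\|)>f(\vy_k)$, and $\sigma_i=-1$
otherwise.\;
Set $\vw_k=\frac{\sqrt{\pi/2}}{r}\sum_{i=1}^r\sigma_i\vu_i$.\;
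Let $\vv_{k+1}$ be the projection of $\vv_k-\eta_k\vw_k$ onto $\calB(\vx_0,R)$.\;
Let $\vx_{k+1}$ be the best of the points $\vx_k$, $\vy_k$ and
$\vy_k-\alpha_k\vw_k$.\;
}
\caption{Accelerated direct search based on comparisons.\label{algo:ads}}
\end{algorithm}

Let $\calF_k$ be the $\sigma$-algebra generated by the draws made before
iteration $k$. When discussing a single iteration, we drop the index $k$ and mark
the next iterate by a superscript $+$. We write $\E_{\vy}$ and $\Prob_{\vy}$ for
conditioning on $\calF_k$ and $\vy$.

Since $\vy$ has a density, $f$ is almost surely differentiable at $\vy$. We set
\[
  \vg=\nabla f(\vy),\qquad N=\|\mP\vg\|=\sqrt{\|\vg\|^2+(\vg^\T\vp)^2}.
\]
The \emph{ideal direction} $\vw^\circ$ is defined like $\vw$, with $\sigma_i$
replaced by the sign $\sigma_i^\circ$ of $\vg^\T\vs_i$, where the sign of $0$ is
$1$. Our first lemma collects its properties.

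\begin{lemma}
\label{le:ideal}
Let Assumption~\ref{as:holder} hold. Then $\E_{\vy}\|\vw^\circ\|^2\le q$, and
$\E_{\vy}\vw^\circ=\vg/N$ if $\vg\ne\boldsymbol 0$. Moreover,
\begin{equation}
\label{eq:remholder}
  \E_{\vy}D(\vy,-\alpha\vw^\circ)\le L\left(4Rq\tau^{3/2}\right)^{1+\nu}.
\end{equation}
If $r=1$ and Assumption~\ref{as:trace} holds, then also
\begin{equation}
\label{eq:remtrace}
  \E_{\vy}D(\vy,-\alpha\vw^\circ)\le 76\,nTR^2\tau^3.
\end{equation}
\end{lemma}

\begin{proof}
We have $\vg^\T\vs_i=(\mP\vg)^\T\vd_i$. If $\vg\ne\boldsymbol 0$, rotation
invariance gives $\E_{\vy}[\sigma_i^\circ\vd_i]=\sqrt{2/\pi}\,\mP\vg/N$. The
first $n$ entries of $\mP\vg$ form $\vg$, which gives the mean of $\vw^\circ$.
This mean has norm at most one, and it is zero if $\vg=\boldsymbol 0$. By
independence,
\[
  \E_{\vy}\|\vw^\circ\|^2\le\frac{\pi n}{2r}+1\le q.
\]
Since $\alpha^2q=16R^2q^2\tau^3$, the bound~\eqref{eq:remholder} follows
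from~\eqref{eq:rem} and Jensen's inequality.

If $r=1$, then $\alpha\vw^\circ=\pm a\vu_1$ with $a=\alpha\sqrt{\pi/2}$. As
$D\ge0$, we have
$D(\vy,-\alpha\vw^\circ)\le D(\vy,a\vu_1)+D(\vy,-a\vu_1)$. Gaussian integration
by parts gives
\[
  \E_{\vy}D(\vy,\pm a\vu_1)
  =\int_0^a s\,\E_{\vy}\operatorname{tr}\nabla^2f(\vy+s\vu_1)\,ds
  \le\frac{a^2T}{2}.
\]
Finally, $a^2T=24\pi nTR^2\tau^3\le76\,nTR^2\tau^3$.
\end{proof}

The next lemma shows that the algorithm usually computes the ideal direction,
even when $f$ is nonsmooth. This is the purpose of the perturbation $\vxi$.

\begin{lemma}
\label{le:signs}
Let Assumption~\ref{as:holder} hold. There is a random variable $e(\vy)\ge0$ such
that, whenever $\vg\neq\boldsymbol 0$,
\[
  \Prob_{\vy}(\vw\ne\vw^\circ)\le\frac{\tau}{64}+\frac{e(\vy)}{N},
  \qquad\text{and}\qquad
  \E[e(\vy)\mid\calF_k]\le\frac{LR^\nu\tau^3}{24\sqrt q}.
\]
\end{lemma}

\begin{proof}
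Let $\vh_i=t\vs_i/\|\vs_i\|$, so that
$f(\vy+\vh_i)-f(\vy)=\vg^\T\vh_i+D(\vy,\vh_i)$ with $D\ge0$. Outside of a null
event, $\sigma_i\ne\sigma_i^\circ$ implies
\[
  0<-\vg^\T\vs_i<\|\vs_i\|\,D(\vy,\vh_i)/t.
\]
Given $\vy$, the variable $\vg^\T\vs_i$ is a centered Gaussian with variance
$N^2$. For $\theta>0$, it lies in $(-\theta N,0)$ with probability at most
$\theta/2$. Markov's inequality then yields
\[
  \Prob_{\vy}(\sigma_i\ne\sigma_i^\circ)\le\frac{\theta}{2}
  +\frac{\E_{\vy}[\|\vs_i\|D(\vy,\vh_i)]}{t\theta N}.
\]
Taking $\theta=\tau/(32r)$ and summing over $i$ proves the first claim with
\[
  e(\vy)=\frac{32r^2}{t\tau}\,\E_{\vy}\left[\|\vs_1\|D(\vy,\vh_1)\right].
\]

To bound the mean of $e(\vy)$, define the smoothed function
$F(\vx')=\E f(\vx'+\vxi)$, whose gradient is $\E\nabla f(\vx'+\vxi)$. Suppose
that $\|\vx'-\bar\vy\|=s\le t$. Since $t\le\delta$, the balls
$\calB(\vx',\delta)$ and $\calB(\bar\vy,\delta)$ intersect in a set containing a
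ball of radius $\delta-s/2$. Their uniform distributions are therefore at total
variation distance at most $1-(1-s/(2\delta))^n\le ns/(2\delta)$.

Both balls lie in $\calB(\bar\vy,R)$, where $\nabla f$ differs from a fixed
subgradient at $\bar\vy$ by at most $LR^\nu$. Hence
$\|\nabla F(\vx')-\nabla F(\bar\vy)\|\le LR^\nu ns/\delta$. The vector $\vh_1$ is
independent of $\vxi$ given $\calF_k$, so averaging over $\vxi$ gives
\[
  \E[D(\vy,\vh_1)\mid\calF_k,\vd_1]
  =F(\bar\vy+\vh_1)-F(\bar\vy)-\nabla F(\bar\vy)^\T\vh_1
  \le\frac{LR^\nu nt^2}{2\delta}.
\]
Using $\E[\|\vs_1\|\mid\calF_k]\le\sqrt n+\|\vp\|$ and the value of $t$, we get
\[
  \E[e(\vy)\mid\calF_k]\le\frac{16}{700}\,\frac{r^2}{n^2}\,LR^\nu\tau^3.
\]
The result follows from $16/700\le1/(24\sqrt3)$ and $r^2/n^2\le\sqrt{r/n}$.
\end{proof}

\subsection{Complexity analysis}

Fix a reference point $\vz\in\calB(\vx_0,R)$, and define
\[
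  \Delta_k=\left(f(\vx_k)-f(\vz)\right)_+,\qquad
  \Psi_k=\Delta_k\left(1+\frac{\|\vv_k-\vz\|^2}{4R^2}\right).
\]
The usual potential of accelerated methods adds a function gap and a squared
distance. Ours multiplies them, which reflects the invariance of the algorithm
under rescaling of $f$. By construction,
\begin{equation}
\label{eq:sandwich}
  \Delta_{k+1}\le\Delta_k\qquad\text{and}\qquad\Delta_k\le\Psi_k\le2\Delta_k.
\end{equation}

Let $\vv^\circ$, $\Delta^\circ$ and $\Psi^\circ$ be the values that $\vv^+$,
$\Delta^+$ and $\Psi^+$ would take if $\vw$ were replaced by $\vw^\circ$. We also
introduce
\begin{equation}
\label{eq:omega}
  \Omega(\vy)=\E_{\vy}D(\vy,-\alpha\vw^\circ)
  +\E_{\vy}\left(f(\vz)-f(\vy-\alpha\vw^\circ)\right)_+.
\end{equation}
The second term vanishes when $\vz$ minimizes $f$, and only matters in
Section~\ref{subsec:sc}. The following lemma is the core of the analysis. It
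shows that an ideal iteration either brings $\vv$ closer to $\vz$ or decreases
$f$, up to the error $\Omega(\vy)$.

\begin{lemma}
\label{le:core}
Let Assumption~\ref{as:holder} hold, and suppose that $\Delta>0$ and
$f(\vy)-f(\vz)>\Delta/4$. Then $\Delta\le12R\sqrt q\,N$ and
\[
  \E_{\vy}\Psi^\circ\le\Psi-\frac{\tau\Delta}{16}+\Omega(\vy).
\]
\end{lemma}

\begin{proof}
Since $f(\vy)>f(\vz)$, we have $\vg\ne\boldsymbol 0$. Let
$\beta=\vg^\T\vp/N\in[-1,1]$, so that $\|\vg\|^2=N^2(1-\beta^2)$. The definitions
in Algorithm~\ref{algo:ads} give
\[
  \vv-\bar\vy=\ell\vp,\qquad\bar\vy-\vx=\tau\ell\vp,\qquad
  |\vg^\T\vxi|\le N\delta\le\tau\ell N/8.
\]
By convexity,
\[
  \frac{\Delta}{4}\le\vg^\T(\vy-\vz)=\vg^\T(\vv-\vz)-\ell N\beta+\vg^\T\vxi.
\]
The right-hand side is at most $N(2R+\ell+\delta)$. As $q\ge3$, this is at most
$3R\sqrt q\,N$, which proves the first claim. The same inequality yields
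\begin{equation}
\label{eq:gain}
  \Gamma:=\frac{\vg^\T(\vv-\vz)}{\ell N}\ge\frac{\Delta}{4\ell N}+\beta-\frac18.
\end{equation}

We now bound the expected progress $\Pi:=\Delta-\E_{\vy}\Delta^\circ$, which is
nonnegative. Convexity gives
\[
  f(\vy)-f(\vx)\le\vg^\T(\vy-\vx)\le\tau\ell N\left(\beta+\tfrac18\right).
\]
Moreover, $\Delta^\circ\le(f(\vy-\alpha\vw^\circ)-f(\vz))_+$. Using the identity
$a_+=a+(-a)_+$ and Lemma~\ref{le:ideal}, we obtain
\[
  \E_{\vy}\Delta^\circ\le f(\vy)-f(\vz)-\alpha N(1-\beta^2)+\Omega(\vy).
\]
Since $\alpha=3\tau\ell$ and $\Delta=f(\vx)-f(\vz)$, the last two displays imply
\begin{equation}
\label{eq:progress}
  \Pi+\Omega(\vy)\ge\tau\ell N\left(3(1-\beta^2)-\beta-\tfrac18\right).
\end{equation}

We claim that
\begin{equation}
\label{eq:dichotomy}
  \Gamma+\frac{3\left(\Pi+\Omega(\vy)\right)}{\tau\Delta}\ge\frac38.
\end{equation}
If $\beta\ge1/2$, this follows from~\eqref{eq:gain} and $\Pi+\Omega(\vy)\ge0$.
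Otherwise $\beta\in[-1,1/2]$. The last factor in~\eqref{eq:progress} is concave
in $\beta$, with values $7/8$ and $13/8$ at the ends of this interval, so it is
at least $7/8$. The left-hand side of~\eqref{eq:dichotomy} is then at least
\[
  \frac{\Delta}{4\ell N}+\frac{21\,\ell N}{8\Delta}-\frac98
  \ge2\sqrt{\frac{21}{32}}-\frac98>\frac38.
\]

It remains to account for the move of $\vv$. The projection does not increase the
distance to $\vz$, so Lemma~\ref{le:ideal} gives
\[
  \frac{\E_{\vy}\|\vv^\circ-\vz\|^2}{4R^2}
  \le\frac{\|\vv-\vz\|^2-2\eta\ell\Gamma+\eta^2q}{4R^2}
  =\frac{\|\vv-\vz\|^2}{4R^2}-\frac{\tau\Gamma}{3}+\frac{\tau}{16}.
\]
Since $\Delta^\circ\le\Delta$, we have
$\Psi^\circ\le\Delta^\circ+\Delta\|\vv^\circ-\vz\|^2/(4R^2)$. Therefore
\[
  \E_{\vy}\Psi^\circ\le\Psi-\Pi-\frac{\tau\Delta\Gamma}{3}+\frac{\tau\Delta}{16}
  \le\Psi-\frac{\tau\Delta}{8}+\Omega(\vy)+\frac{\tau\Delta}{16},
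\]
where the last step is~\eqref{eq:dichotomy} multiplied by $\tau\Delta/3$.
\end{proof}

Combining Lemmas~\ref{le:signs} and~\ref{le:core} gives a contraction for the
actual iteration.

\begin{proposition}
\label{pr:step}
Let Assumption~\ref{as:holder} hold. For every $\vz\in\calB(\vx_0,R)$ and every
$k\ge0$,
\[
  \E[\Psi_{k+1}\mid\calF_k]\le\left(1-\frac{\tau_k}{64}\right)\Psi_k
  +\E[\Omega(\vy_k)\mid\calF_k]+LR^{1+\nu}\tau_k^3.
\]
\end{proposition}

\begin{proof}
If $\Delta=0$, then $\Psi^+=0$, so we assume that $\Delta>0$. If
$f(\vy)-f(\vz)\le\Delta/4$, then $\Delta^+\le\Delta/4$ because $\vy$ is a
candidate for $\vx^+$. In that case, \eqref{eq:sandwich} gives $\Psi^+\le\Psi/2$.

Otherwise, Lemma~\ref{le:core} applies. We have $\Psi^+=\Psi^\circ$ when
$\vw=\vw^\circ$, while $\Psi^+\le2\Delta$ and $\Psi^\circ\ge0$ always hold. By
Lemmas~\ref{le:signs} and~\ref{le:core},
\begin{align*}
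  \E_{\vy}\Psi^+
  &\le\E_{\vy}\Psi^\circ+2\Delta\,\Prob_{\vy}(\vw\ne\vw^\circ)\\
  &\le\Psi-\frac{\tau\Delta}{16}+\Omega(\vy)+\frac{\tau\Delta}{32}
  +24R\sqrt q\,e(\vy).
\end{align*}
As $\Delta\ge\Psi/2$, both cases satisfy
\[
  \E_{\vy}\Psi^+\le\left(1-\frac{\tau}{64}\right)\Psi+\Omega(\vy)
  +24R\sqrt q\,e(\vy).
\]
We conclude by averaging over $\vy$ and using the second bound of
Lemma~\ref{le:signs}.
\end{proof}

We can now state our main result.

\begin{theorem}
\label{th:convex}
Run Algorithm~\ref{algo:ads} with $R\ge\|\vx_0-\vx^*\|$ and
$\tau_k=192/(k+192)$. Under Assumption~\ref{as:holder}, for every $k\ge1$,
\begin{equation}
\label{eq:rate}
  \E f(\vx_k)-f^*\le\frac{C\,L\,(nR/r)^{1+\nu}}{k^{(1+3\nu)/2}}.
\end{equation}
If $r=1$ and Assumption~\ref{as:trace} holds, then
\begin{equation}
\label{eq:ratetrace}
  \E f(\vx_k)-f^*\le\frac{C\,nTR^2}{k^2}.
\end{equation}
\end{theorem}

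\begin{proof}
Take $\vz=\vx^*$, so that the second term in~\eqref{eq:omega} vanishes.
Proposition~\ref{pr:step} and Lemma~\ref{le:ideal} give
\[
  \E\Psi_{k+1}\le\left(1-\frac{3}{k+192}\right)\E\Psi_k+B\tau_k^a,
  \qquad\Psi_0\le2B.
\]
In the first case, $B=17L(Rq)^{1+\nu}$ and $a=3(1+\nu)/2$. In the second case,
$B=77nTR^2$ and $a=3$.

Let $M_k=(k+191)(k+190)(k+189)$. Then $M_{k+1}(1-3/(k+192))=M_k$ and
$M_{k+1}\le(k+192)^3$. Multiplying the recursion by $M_{k+1}$ and summing, we get
\[
  M_k\,\E\Psi_k\le2M_0B+192^aB\sum_{i=0}^{k-1}(i+192)^{3-a}\le CBk^{4-a},
\]
where we used $a\le3$. Since $M_k\ge k^3$ and $\Delta_k\le\Psi_k$, this gives
$\E\Delta_k\le CBk^{1-a}$, which is the result in both cases.
\end{proof}

Each iteration uses $r+2\le3r$ comparisons, so Theorem~\ref{th:convex} translates
directly into query bounds.

\begin{corollary}
\label{co:queries}
In the setting of Theorem~\ref{th:convex}, the algorithm achieves
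$\E f(\vx_k)-f^*\le\epsilon$ within
\begin{enumerate}
\item[(i)] $\calO\big(n\sqrt{LR^2/\epsilon}\big)$ comparisons, if $\nu=1$ and
$\epsilon\le LR^2$, for every $r\in\{1,\dots,n\}$;
\item[(ii)] $\calO\big(n(LR^{1+\nu}/\epsilon)^{2/(1+3\nu)}\big)$ comparisons, if
$r=n$ and $\epsilon\le LR^{1+\nu}$, for every $\nu\in[0,1]$;
\item[(iii)] $\calO\big(\sqrt{nTR^2/\epsilon}\big)$ comparisons, if $r=1$,
$\epsilon\le TR^2$ and Assumption~\ref{as:trace} holds.
\end{enumerate}
\end{corollary}

The algorithm does not use $L$, $T$, $\nu$ or $\epsilon$. A single run with $r=n$
thus satisfies (ii) for all valid pairs $(L,\nu)$ at once. By Markov's
inequality, the best output of $\lceil\log_2(1/\vartheta)\rceil$ independent runs
has error at most $2\epsilon$ with probability at least $1-\vartheta$.

\subsection{Strongly convex functions}
\label{subsec:sc}

A linear rate requires the radius to shrink with the error, which comparisons do
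not reveal. Moreover, a fixed schedule may shrink the radius too early after an
unlucky run. Algorithm~\ref{algo:outer} instead updates the radius by the success
rule of direct search~\cite{GRVZ,RR}, with a run of Algorithm~\ref{algo:ads} as
its polling step. Strong convexity turns an observed displacement into a
sufficient decrease.

\begin{algorithm}[ht]
\DontPrintSemicolon
\textbf{Inputs}: $\vx^0\in\R^n$, $\rho_0>0$, $r\in\{1,\dots,n\}$,
$\kappa\ge1$.\;
Set $q=3n/r$, $\tau=1/(500q\sqrt\kappa)$ and $K=\lceil400/\tau\rceil$.\;
\For{$j=0,1,\dots$}{
Run $K$ iterations of Algorithm~\ref{algo:ads} from $\vx^j$, with $R=\rho_j$ and
$\tau_k=\tau$. Stop early if an iterate $\vx_k$ lies outside
$\calB(\vx^j,\rho_j/2)$.\;
If this happens (success), set
$\vx^{j+1}=\vx^j+\frac{\rho_j}{4}\frac{\vx_k-\vx^j}{\|\vx_k-\vx^j\|}$ and
$\rho_{j+1}=2\rho_j$.\;
Otherwise (failure), set $\vx^{j+1}=\vx_K$ and $\rho_{j+1}=\rho_j/2$.\;
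}
\caption{Accelerated direct search with an adaptive radius.\label{algo:outer}}
\end{algorithm}

\begin{assumption}
\label{as:sc}
The function $f$ is $\mu$-strongly convex with $\mu>0$. In addition, either
Assumption~\ref{as:holder} holds with $\nu=1$ and $\kappa\ge L/\mu$, or $r=1$ and
Assumption~\ref{as:trace} holds with $\kappa\ge T/(n\mu)$.
\end{assumption}

We describe the state of Algorithm~\ref{algo:outer} by
\[
  G_j=f(\vx^j)-f^*,\qquad
  m_j=f(\vx^j)-\min_{\calB(\vx^j,\rho_j)}f,\qquad
  Y_j=m_j+\mu\rho_j^2.
\]
Convexity along rays from $\vx^j$ gives, for every $\vx'$,
\begin{equation}
\label{eq:ray}
  f(\vx^j)-f(\vx')\le m_j\max\{1,\|\vx'-\vx^j\|/\rho_j\}.
\end{equation}
We apply this to $\vx'=\vx^*$, for which $\|\vx^*-\vx^j\|^2\le2G_j/\mu$. Either
$G_j\le m_j$, or $G_j\le2m_j^2/(\mu\rho_j^2)$. In both cases,
\begin{equation}
\label{eq:pl}
  G_j\le\frac{2Y_j^2}{\mu\rho_j^2}.
\end{equation}
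The next lemma shows that a failed run nearly minimizes $f$ on its ball.

\begin{lemma}
\label{le:inner}
Let Assumption~\ref{as:sc} hold, and let $\vz$ minimize $f$ on
$\calB(\vx^j,\rho_j)$. Set $X_j=f(\vx^{j+1})-f(\vz)$ if iteration $j$ is a
failure, and $X_j=0$ otherwise. Then $X_j\ge0$ and, conditionally on the previous
outer iterations, $\E X_j\le Y_j/100$.
\end{lemma}

\begin{proof}
After a failure, $\vx^{j+1}$ lies in $\calB(\vx^j,\rho_j)$, so $X_j\ge0$. We drop
the index $j$ from $\rho$, $m$ and $Y$. Let $I_k$ be the indicator of the event
that the inner iterates $\vx_0,\dots,\vx_k$ all lie in $\calB(\vx^j,\rho/2)$.

If $I_k=1$, then $\|\vy_k-\vx^j\|\le\rho/2+\tau\rho+\delta_k\le3\rho/4$.
By~\eqref{eq:ray}, the inequality $(s-1/4)_+\le s^2$ and Lemma~\ref{le:ideal},
the second term in~\eqref{eq:omega} is at most
\[
  m\,\E_{\vy}\left(\frac{\alpha\|\vw^\circ\|}{\rho}-\frac14\right)_+
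  \le\frac{m\alpha^2q}{\rho^2}=16q^2\tau^3m.
\]
The first term in~\eqref{eq:omega} is at most $16\kappa q^2\tau^3\mu\rho^2$. This
follows from~\eqref{eq:remholder} in the first case of Assumption~\ref{as:sc},
and from~\eqref{eq:remtrace} with $q=3n$ in the second. In both cases we also
have $L\rho^2\tau^3\le\kappa q^2\tau^3\mu\rho^2$, where $L=T$ in the second case.

Since $I_{k+1}\le I_k$ and $\Psi_{k+1}\ge0$, Proposition~\ref{pr:step} gives
\[
  \E[I_{k+1}\Psi_{k+1}]\le\left(1-\frac{\tau}{64}\right)\E[I_k\Psi_k]
  +17\kappa q^2\tau^3Y.
\]
With $\Psi_0\le2m$ and the values of $\tau$ and $K$, we obtain
\[
  \E X_j\le\E[I_K\Psi_K]\le2m\exp\left(-\frac{400}{64}\right)
  +\frac{64\cdot17}{500^2}\,Y\le\frac{Y}{100}.
\]
\end{proof}

\begin{theorem}
\label{th:sc}
Let Assumption~\ref{as:sc} hold, let $\epsilon\in(0,G_0)$ and
$\vartheta\in(0,1)$. With probability at least $1-\vartheta$,
Algorithm~\ref{algo:outer} reaches $f(\vx^j)-f^*\le\epsilon$ within
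\[
  \calO\left(n\sqrt\kappa\left[1+\log\frac{G_0}{\epsilon}
  +\left|\log\frac{\mu\rho_0^2}{G_0}\right|+\log\frac1\vartheta\right]\right)
\]
comparisons.
\end{theorem}

\begin{proof}
We show that $\Xi_j=G_j^{3200}\,Y_j\,\rho_j^{-3/2}$ contracts in expectation.

Suppose first that iteration $j$ is a failure. Then $G_{j+1}\le G_j$ and
$\calB(\vx^{j+1},\rho_{j+1})\subset\calB(\vx^j,\rho_j)$. Hence $m_{j+1}\le X_j$
and $Y_{j+1}\le X_j+Y_j/4$, so that
\[
  \Xi_{j+1}\le2^{3/2}\left(\frac14+\frac{X_j}{Y_j}\right)\Xi_j
  \le\left(0.86+2.83\,\frac{X_j}{Y_j}\right)\Xi_j.
\]

Suppose now that iteration $j$ is a success. The point $\vx^{j+1}$ lies at
distance $\rho_j/4$ from $\vx^j$, on a segment of length at least $\rho_j/2$
whose other end has value at most $f(\vx^j)$. Strong convexity gives
\begin{equation}
\label{eq:suffdec}
  G_{j+1}\le G_j-\mu\rho_j^2/32.
\end{equation}
The new ball lies in $\calB(\vx^j,9\rho_j/4)$, so~\eqref{eq:ray} gives
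$m_{j+1}\le9m_j/4$. Hence $Y_{j+1}\le\frac94Y_j+\frac74\mu\rho_j^2$. We consider
two cases.
\begin{itemize}
\item If $\mu\rho_j^2\le Y_j/10$, then
$\Xi_{j+1}\le2.425\cdot2^{-3/2}\,\Xi_j\le0.86\,\Xi_j$.
\item Otherwise, \eqref{eq:pl} gives $G_j\le200\mu\rho_j^2$, and
\eqref{eq:suffdec} gives $G_{j+1}\le(1-1/6400)G_j$. As $Y_{j+1}\le4Y_j$, we get
$\Xi_{j+1}\le\sqrt2\,\exp(-1/2)\,\Xi_j\le0.86\,\Xi_j$.
\end{itemize}
Together with Lemma~\ref{le:inner}, these bounds yield $\E\Xi_j\le0.9^j\,\Xi_0$.

By~\eqref{eq:suffdec}, a success requires $\mu\rho_j^2\le32G_0$. All radii are
therefore at most $\bar\rho=\max\{\rho_0,\sqrt{128G_0/\mu}\}$, and~\eqref{eq:pl}
gives $\Xi_j\ge G_j^{3200.5}\sqrt{\mu/(2\bar\rho)}$. Let $\chi=\mu\rho_0^2/G_0$,
so that $Y_0\le(1+\chi)G_0$. Markov's inequality gives
\[
  \Prob(G_j>\epsilon)\le0.9^j\left(\frac{G_0}{\epsilon}\right)^{3200.5}
  \frac{1+\chi}{\sqrt\chi}\,\sqrt{2\max\{1,\sqrt{128/\chi}\}}.
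\]
This is at most $\vartheta$ for some
$j=\calO(1+\log(G_0/\epsilon)+|\log\chi|+\log(1/\vartheta))$. Each outer
iteration uses at most $(r+2)K=\calO(n\sqrt\kappa)$ comparisons.
\end{proof}

\subsection{Summary of complexity results}

Table~\ref{tab:summary} gathers our bounds. The first row removes every
logarithmic factor from~\eqref{eq:rm}, in every dimension, and does not require
$L$. The second row gains a further factor $\sqrt{nL/T}$, which can reach
$\sqrt n$. For strongly convex functions, the bound of~\cite{LGK} includes the
logarithmic cost of line searches. It is stated in terms of coordinatewise
Lipschitz constants, so it is not directly comparable with our trace bound.

\begin{table}[ht]
\centering
{\small
\begin{tabular}{l|ccc}
\hline
Class of convex functions & Comparisons & $r$ & Input\\
\hline
Lipschitz gradient & $n\sqrt{LR^2/\epsilon}$ & any & $R$\\
Hessian trace at most $T$ & $\sqrt{nTR^2/\epsilon}$ & $1$ & $R$\\
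H\"older gradient & $n(LR^{1+\nu}/\epsilon)^{2/(1+3\nu)}$ & $n$ & $R$\\
Nonsmooth Lipschitz & $n(LR/\epsilon)^2$ & $n$ & $R$\\
Strongly convex, Lipschitz gradient & $n\sqrt{L/\mu}\,\log(1/\epsilon)$ & any & $L/\mu$\\
Strongly convex, trace at most $T$ & $\sqrt{nT/\mu}\,\log(1/\epsilon)$ & $1$ & $T/\mu$\\
\hline
\end{tabular}}
\caption{Orders of the bounds in Corollary~\ref{co:queries} and
Theorem~\ref{th:sc}.}
\label{tab:summary}
\end{table}

We prove no lower bound, but the known ones leave little room. With
$A=LR^2/\epsilon$, Wu et al.~\cite{Wu} show that the deterministic complexity
with exact function values is of order $n\sqrt A$ when $A$ lies between a
constant and $(n/\log(en))^{2/3}$. Our method attains this order with one bit per
query, by means of randomization. The bound~\eqref{eq:rm} is reported
in~\cite{RM} to be optimal up to logarithms for $32\le A\le n^2$. In the
nonsmooth case, the randomized lower bound of~\cite{ZZQL} for function values
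matches ours up to logarithms in high dimension.

For very small $\epsilon$, cutting-plane methods, whose cost is $n^2$ times
logarithmic factors~\cite{Pro,ZL}, remain faster on general convex functions. We
do not improve on them in that regime.

\section{Conclusion}

Comparisons are enough to minimize convex functions at $n$ times the optimal
high-dimensional gradient complexity, for every H\"older exponent and under
strong convexity. The main tool is a polling matrix that includes the momentum.
It provides a normalization of the gradient under which acceleration needs
neither function values nor line searches.

Our results are theoretical, and we have not optimized the constants. They assume
exact comparisons between very close points, and knowledge of either $R$ or
$\kappa$. Removing these requirements is a natural next step. It also remains
open whether a deterministic method can avoid the factor $\log(2nA)$
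in~\eqref{eq:rm}.

\end{document}
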